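\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=0.9cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{mremark}[mtheorem]{Remark}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
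\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PDO}{PDO}
\newcommand{\POm}{\mathrm{P}\Omega}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\textbf{Spread and domination in finite groups}}\\[18pt]
\begin{minipage}{0.82\textwidth}
\small
Let $G$ be a finite group in which every nontrivial element lies in a generating pair. The total domination number $\gamma_t(G)$ is the least size of a set that contains a generating partner for every nontrivial element, and the uniform domination number $\gamma_u(G)$ is the least size of such a set of conjugates. We determine both invariants, up to an absolute constant factor, for every finite group for which they are defined. For simple groups, this answers three open questions that arise from work of Burness and Harper. The answer is governed by the spread $s(G)$: if the socle of $G$ is a power of a nonabelian simple group of minimal degree $m$, then $\gamma_t(G)$ has order $1+\log m/\log s(G)$. We also characterise the sequences of finite groups whose spread diverges, which Harper did for almost simple groups. Finally, we prove that three conjugates dominate any simple classical group of large dimension, except for $\Omega_{2r+1}(q)$ and $\Sp_{2r}(2^f)$, where exactly $2r$ elements are needed. The main tools are Shintani descent, an averaging argument and the local lemma.
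\end{minipage}
\end{center}

\section{Introduction}\label{s:intro}

Guralnick and Kantor \cite{GK} proved that each nontrivial element of a finite simple group belongs to a generating pair. Burness, Guralnick and Harper \cite{BGH} found the full extent of this phenomenon: a finite group has this property exactly when all of its proper quotients are cyclic. There are two established ways to measure how strongly the property holds. One can ask how many elements can share a partner \cite{BW,BGK}, or how few partners will serve the whole group \cite{BH19}.

\begin{definition*}
Let $G$ be a finite noncyclic group.
\begin{enumerate}
\item The \emph{spread} $s(G)$ is the greatest $k$ such that any $k$ nontrivial elements $x_i$ have a common partner $y$, meaning that $\<x_i,y\>=G$ for all $i$. The \emph{uniform spread} $u(G)$ is defined in the same way, with $y$ drawn from a single conjugacy class chosen in advance.
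\item A subset of $G$ is \emph{dominating} if it contains a partner for every nontrivial element. The \emph{total domination number} $\gamma_t(G)$ is the least size of a dominating set. The \emph{uniform domination number} $\gamma_u(G)$ is the least size of a dominating set of conjugate elements.
\end{enumerate}
\end{definition*}

The sequences of groups whose spread tends to infinity were determined by Guralnick and Shalev \cite{GS} for simple groups, and by Harper \cite{Harper} for almost simple groups. Domination is less well understood, even for simple groups. Burness and Harper \cite{BH19,BH20} bounded $\gamma_u$ by a constant for sporadic and exceptional groups and for some families of classical groups, but their general bound for a classical group of rank $r$ is $7r+56$. For odd $n\geq 9$ with least prime divisor $p$, they showed that $\log_pn\leq\gamma_t(A_n)\leq\gamma_u(A_n)\leq77\log_2n$, and for even $n\geq 8$ they showed that $\gamma_u(S_n)\leq3n\log_2n$. Harper's survey \cite[Questions~2.16--2.18]{Survey} records three questions left open by this work. Is $\gamma_u(A_n)=O(\log_pn)$? Is $\gamma_u$ bounded for the simple groups of Lie type other than $\Omega_{2r+1}(q)$ and $\Sp_{2r}(2^f)$? Is $\gamma_u=O(\gamma_t)$ for all simple groups?

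We answer these questions, and we do so for all finite groups. The soluble case is known \cite[Theorem~1]{BH20}, so let $\mathcal{G}$ be the class of finite insoluble groups all of whose proper quotients are cyclic. A group $G\in\mathcal{G}$ has a unique minimal normal subgroup $N=T^k$, with $T$ nonabelian and simple. The normaliser of one factor induces on it an almost simple group $A$ with $A/T$ cyclic. We use the letters $N$, $T$, $k$ and $A$ in this way throughout.

Call $A$ \emph{special} if $T$ is a classical group of dimension $n\geq9$ and one of the following holds:
\begin{enumerate}[(a)]
\item $T=\Omega_n(q)$ with $nq$ odd, or $T=\Sp_n(q)$ with $q$ even
\item $T=\PSL^\pm_n(q)$ with $n$ odd, or $T=\POm^\pm_n(q)$ with $n$ even, and $A$ meets the coset $\Inndiag(T)\gamma$, where $\gamma$ is the standard involutory graph automorphism.
\end{enumerate}
In large dimension, these are the groups singled out in \cite[Theorem~1]{Harper}. With logarithms to base two, define
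\[
\delta(G)=\begin{cases}
\log n/\log p & \text{if $A=A_n$ and $p$ is the least prime divisor of $n$}\\
\log n & \text{if $A=S_n$}\\
n & \text{if $A$ is special of dimension $n$}\\
1 & \text{otherwise.}
\end{cases}
\]

\begin{mtheorem}\label{thm:domination}
There is an absolute constant $C$ such that every $G\in\mathcal{G}$ other than $S_6$ satisfies
\[
\delta(G)/C\leq\gamma_t(G)\leq\gamma_u(G)\leq C\,\delta(G).
\]
\end{mtheorem}

The group $S_6$ is omitted only because $u(S_6)=0$, so that $\gamma_u(S_6)$ is undefined. In particular, all three questions have an affirmative answer, and $\gamma_u(S_n)$ has order $\log n$.

The same quantity controls spread. Write $m(T)$ for the least index of a proper subgroup of $T$.

\begin{mtheorem}\label{thm:spread}
There is an absolute constant $C$ such that every $G\in\mathcal{G}$ satisfies
\[
s(G)\geq u(G)\geq m(T)^{1/(C\delta(G))}-2.
\]
Moreover, if $\delta(G)>1$, then $s(G)\leq m(T)^{C/\delta(G)}$.
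\end{mtheorem}

Together, these theorems show that spread determines domination, in a form that mentions no list of exceptions.

\begin{mcorollary}\label{cor:duality}
For all $G\in\mathcal{G}$ we have $\displaystyle\gamma_t(G)\asymp1+\frac{\log m(T)}{\log s(G)}$.
\end{mcorollary}

They also extend \cite[Theorem~1 and Corollary~3]{Harper} from almost simple groups to all of $\mathcal{G}$.

\begin{mcorollary}\label{cor:asymptotic}
Let $(G_i)$ be a sequence in $\mathcal{G}$. Then $s(G_i)\to\infty$ if and only if $u(G_i)\to\infty$, and this happens if and only if there is no infinite subsequence on which one of the following holds:
\begin{enumerate}
\item $T$ is a fixed simple group
\item $A$ is a symmetric group, or an alternating group of degree divisible by a fixed prime
\item $A$ is special and defined over a fixed field.
\end{enumerate}
\end{mcorollary}

For simple classical groups of large dimension, our methods give sharp results.

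\begin{mtheorem}\label{thm:exact}
Let $T$ be a simple classical group over $\F_q$ of sufficiently large dimension $n$.
\begin{enumerate}
\item If $T=\Omega_{2r+1}(q)$ with $q$ odd, or $T=\Sp_{2r}(q)$ with $q$ even, then $\gamma_t(T)=\gamma_u(T)=2r$.
\item Otherwise, $\gamma_u(T)\leq3$. Indeed, three random elements of a suitable conjugacy class form a dominating set with probability at least $1-q^{-n/30}$.
\end{enumerate}
\end{mtheorem}

\begin{mremark}
We make two comments on these results.
\begin{enumerate}
\item The previous bounds in Theorem~\ref{thm:exact}(i) were $r\leq\gamma_u(T)\leq7r$ \cite{BH19}. By \cite[Theorem~6]{BH20}, in part~(ii) we have $\gamma_u(T)=2$ for $\PSL^\pm_n(q)$ with $n$ odd, and $\gamma_u(T)=3$ in all other cases, except possibly for $\PSp_n(q)$ with $n\equiv2\pmod4$ and $\POm_n^\pm(q)$ with $n\equiv0\pmod4$. We do not decide between $2$ and $3$ for these two families.
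\item The proofs depend on the classification of finite simple groups, and we have not made the constants explicit.
\end{enumerate}
\end{mremark}

Let us describe the method. As in \cite{GK,BH19}, we bound the probability that a given element fails to generate with a random conjugate of some $y$. The usual approach is to name $y$ and list its maximal overgroups. For groups of Lie type we instead find $y$ by averaging. An element of a generating coset lies, on average, in one maximal subgroup from each core-free class, a fact also exploited by Fulman, Garzoni and Guralnick \cite{FGG}. It therefore suffices to find a moderately dense set of elements that stabilise few subspaces. We obtain this from Shintani descent, in the formulation by commuting pairs due to Deshpande \cite{Deshpande} and Harper \cite{Harper}. Two further obstacles need separate ideas. The transpositions in $S_n$ defeat a random choice of $n$-cycles, so we give a sieve construction. When $k$ is large a union bound fails, so we localise the problem and apply the local lemma.

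\medskip\noindent\textbf{\emph{Organisation.}} Section~\ref{s:prelims} collects estimates, and Section~\ref{s:shintani} applies Shintani descent. Almost simple groups are treated in Section~\ref{s:almost}. We prove Theorems~\ref{thm:domination} and~\ref{thm:spread} and their corollaries in Section~\ref{s:general}, and Theorem~\ref{thm:exact} in Section~\ref{s:exact}.

\medskip\noindent\textbf{\emph{Notation.}} We follow \cite{GLS,KL} for groups of Lie type, and write $\PDO^\pm_n(q)$ for $\Inndiag(\POm^\pm_n(q))$. Implied constants are absolute. For classical groups, $o(1)$ refers to $n\to\infty$ and is uniform in all other parameters, including $q$.

\section{Preliminaries}\label{s:prelims}

\subsection{The probabilistic method}

For $x,y\in G$, let $P(x,y)$ be the proportion of conjugates $y'$ of $y$ with $\<x,y'\>\neq G$. Let $\M(G,y)$ be the set of maximal subgroups containing $y$, and write $\fpr(x,G/H)=|x^G\cap H|/|x^G|$. Each part of the following lemma is a union bound (see \cite{GK} and \cite[Lemma~2.5]{BH19}).

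\begin{lemma}\label{lem:prob}
Let $y\in G$.
\begin{enumerate}
\item For all $x\in G$ we have $P(x,y)\leq\sum_{H\in\M(G,y)}\fpr(x,G/H)$.
\item If $P(x,y)<1/l$ for all $x$ of prime order, then $u(G)\geq l$.
\item The probability that $c$ independent random conjugates of $y$ do not form a dominating set is at most $\sum_xP(x,y)^c$, where $x$ runs over the elements of prime order.
\end{enumerate}
\end{lemma}

Let $A=\<T,\theta\>$ be almost simple, with $\kappa(A)$ classes of core-free maximal subgroups. For $y\in T\theta$ and a prime $r$, let $\rho_r(y)$ be the number of $r$th roots of $y$ in $\Aut(T)$. Put
\[
w(y)=|\M(A,y)|+\sum_r\rho_r(y)/r^2.
\]

\begin{lemma}\label{lem:average}
If $Y\subseteq T\theta$ and $|Y|\geq\alpha|T|>0$, then some $y\in Y$ has $w(y)\leq(\kappa(A)+|{\Out(T)}|)/\alpha$.
\end{lemma}

\begin{proof}
A maximal subgroup $H$ that meets $T\theta$ is core-free. It has $|A:H|$ conjugates, each containing $|T|/|A:H|$ elements of $T\theta$. Also $\sum_y\rho_r(y)\leq|{\Aut(T)}|$ for each $r$. So the mean of $w$ on $T\theta$ is at most $\kappa(A)+|{\Out(T)}|$.
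\end{proof}

The \emph{subspace subgroups} of a classical group are the maximal subgroups that stabilise a subspace of the natural module, a pair of subspaces (when $T$ is linear and $A$ contains a duality) or a quadratic form (when $T$ is symplectic and $q$ is even). We rely on the following results.

\begin{theorem}\label{thm:cited}
Let $A$ be almost simple of Lie type over $\F_q$, let $H$ be a core-free maximal subgroup and let $a\in A$ have prime order.
\begin{enumerate}
\item \textup{(Liebeck, Martin and Shalev \cite{LMS})} In bounded rank, $\kappa(A)=O(1+\log\log q)$, with a constant depending on the rank.
\item \textup{(H\"as\"a \cite{Hasa})} If $T$ is classical of dimension $n$, then $\kappa(A)<2n^{5.2}+n\log\log q$.
\item \textup{(Liebeck and Saxl \cite{LSaxl})} We have $\fpr(a,A/H)=O(q^{-1/2})$. If $T$ is classical of dimension at least $9$, then $\fpr(a,A/H)\leq4/(3q)$.
\item \textup{(Burness \cite{Burness})} If $T$ is classical of dimension $n>10$ and $H$ is not a subspace subgroup, then $\fpr(a,A/H)<|a^A|^{-1/2+1/n+1/(n-2)}$.
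\end{enumerate}
\end{theorem}

Write $k(H)$ for the number of conjugacy classes of $H$. We will use that $H$ has at most $(k(H)|H|)^{1/2}$ elements of square $1$, by the Frobenius--Schur formula. We will also use that a quasisimple group of Lie type of rank $l$ has $O(q^l)$ classes \cite{FG}.

\subsection{Conjugacy classes and fixed point ratios}

Let $W$ be a linear, unitary, symplectic or orthogonal space with isometry group $I(W)$. Put $e=1$ in the first two cases and $e=1/2$ in the last two. Let $g$ be a similarity whose image in $\PGL(W)$ is trivial or of prime order. Over the algebraic closure, let $\nu(g)$ be the least codimension of an eigenspace of $g$, and let $b_{\lambda,i}$ be the number of Jordan blocks with eigenvalue $\lambda$ and size at least $i$. The class of $g$ in the algebraic general linear group has dimension
\begin{equation}\label{eq:dim}
d(g)=(\dim W)^2-\sum_{\lambda,i}b_{\lambda,i}^2,\qquad\text{and}\qquad\nu(g)\dim W\leq d(g)\leq2\nu(g)\dim W.
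\end{equation}
All but at most $\nu(g)$ of the Jordan blocks are blocks of size one for the eigenvalue with the largest eigenspace. The standard description of classes and centralisers (see \cite{Wall}, \cite[Chapter~3]{BGi} and \cite[Section~3]{LSh}) gives
\begin{equation}\label{eq:wall}
|g^{I(W)}|=q^{e\,d(g)+O(\nu(g))}.
\end{equation}
It also shows that the similarities with the same multiplier and Jordan form as $g$ fall into $2^{O(\nu(g))}$ classes under $I(W)$.

Now let $T$ be classical with natural module $V$ of dimension $n$, and let $a\in\Aut(T)$ have prime order $r$. Call $a$ \emph{linear} if it is induced by a similarity $g$. In this case put $\nu(a)=\nu(g)$, and note that $|a^T|=q^{O(1)}|g^{I(V)}|$. Otherwise put $\nu(a)=n$. Then $a$ is a field or graph-field automorphism, or a graph automorphism of $\PSL_n^\pm(q)$, and $|a^T|=|T|^{1-1/r+o(1)}$ (see \cite[Section~4.9]{GLS}).

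\begin{lemma}\label{lem:classes}
If $n$ is large, then
\[
q^{\nu(a)n/5}\leq|a^T|\leq q^{3\nu(a)n}\qquad\text{and}\qquad\sum_a|a^T|^{-6/5}\leq q^{-n/30},
\]
where the sum is over the elements of prime order in $\Aut(T)$.
\end{lemma}

\begin{proof}
The first claim follows from the formulas above. There are $q^{O(s)}$ classes under $T$ with $\nu(a)=s$. For $s<n/2$ this is seen by counting multipliers, characteristic polynomials and Jordan forms, and otherwise it follows from $k(\Aut(T))\leq q^{O(n)}$. So the sum is at most $\sum_{s\geq1}q^{O(s)-sn/25}$.
\end{proof}

Suppose that $T=A_n$ with $n$ large, and that $a\in S_n$ is a product of $j$ cycles of prime length $r$, so that it moves $t=rj$ points. Then $|a^{S_n}|\geq(n/\mathrm{e})^t/(r^jj!)$ and $r^jj!\leq t^j\leq n^{t/2}$. Hence
\begin{equation}\label{eq:altclass}
n^{t/3}\leq|a^T|\leq n^t.
\end{equation}

\begin{lemma}\label{lem:zeta}
There is an absolute constant $C_0$ such that $\sum_a|a^T|^{-C_0}\leq1/16$ for every nonabelian finite simple group $T$, where $a$ runs over the elements of prime order in $\Aut(T)$.
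\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:classes} for classical groups of large dimension. For large alternating groups use \eqref{eq:altclass}, noting that at most $n^t$ permutations move exactly $t$ points. In all other cases $|{\Aut(T)}|\leq m(T)^{O(1)}$, while $|a^T|\geq m(T)$.
\end{proof}

We need one estimate for subspace subgroups that is as strong as Theorem~\ref{thm:cited}(iv). Call a decomposition $V=U\oplus W$ \emph{balanced} if $n/2-2\leq\dim U<n/2$ and either $T$ is linear, or $T$ is unitary or orthogonal and $W=U^\perp$.

\begin{lemma}\label{lem:balanced}
Let $H$ be the stabiliser in $A$ of a balanced decomposition, with $A=TH$, and let $a\in A$ have prime order $r$. If $a$ is linear, then $\fpr(a,A/H)\leq|a^T|^{-1/2+o(1)}$. Otherwise $\fpr(a,A/H)\leq|T|^{-1/6+o(1)}$.
\end{lemma}

\begin{proof}
Let $a$ be induced by the similarity $g$, and put $s=\nu(g)$. The orbits of the decomposition under $T$ and $I(V)$ coincide. So $\fpr(a,A/H)$ is the proportion of elements of $g^{I(V)}$ of the form $g_U\oplus g_W$. The Jordan form of $g_U$ is a selection of the blocks of $g$, and there are at most $2^s$ selections of the right dimension. Since $\nu(g_U),\nu(g_W)\leq s$, these elements form $2^{O(s)}$ classes under $I(U)\times I(W)$.

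The numbers $b_{\lambda,i}$ are additive over direct sums, and $b^2+b'^2\geq(b+b')^2/2$. So \eqref{eq:dim} gives
\[
d(g_U)+d(g_W)\leq\tfrac12d(g)+\tfrac12(\dim W-\dim U)^2\leq\tfrac12d(g)+8.
\]
By \eqref{eq:wall}, the proportion is at most $q^{-e\,d(g)/2+O(s)}=|a^T|^{-1/2+o(1)}$.

Now suppose that $a$ is not linear, and note that $|H|=|T|^{1/2+o(1)}$. If $r\geq3$, then $|a^T|\geq|T|^{2/3+o(1)}$ and we are done. If $r=2$, then $|a^T|=|T|^{1/2+o(1)}$, while $H$ has at most $|T|^{1/4+o(1)}$ involutions because $k(H)\leq q^{O(n)}$.
\end{proof}

\section{Shintani descent and subspace stabilisers}\label{s:shintani}

In this section, $A=\<T,\theta\>$ is a classical group of dimension $n\geq9$.

\subsection{Descent}\label{ss:descent}

Let $X$ be the simply connected simple algebraic group of the same type as $T$, with adjoint group $\overline X$ and natural module $\overline V$. Let $\varphi$ be the standard Frobenius endomorphism over the prime field. Put $\mathcal{A}=\overline X{:}(\<\varphi\>\times\<\gamma\>)$, omitting $\gamma$ in types $B$ and $C$. This group acts on $X$. We have $T=X_\sigma/Z(X_\sigma)$ with $\sigma=\varphi^f$ or $\sigma=\gamma\varphi^f$, and $\Aut(T)=C_{\mathcal{A}}(\sigma)/\<\sigma\>$ by \cite[Theorem~2.5.4]{GLS}. Lift $\theta$ to $C_{\mathcal{A}}(\sigma)$. Then $(\sigma,\theta)$ defines an action of $\Z^2$ on $X$, and we consider the complements to $X$ in $X{:}\Z^2$.

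The next lemma is the argument of \cite[Theorem~2.1]{Harper}, which follows \cite{Deshpande}. We state it for an arbitrary basis of $\Z^2$, whose second member need not be a Steinberg endomorphism.

\begin{lemma}\label{lem:shintani}
Let $(e_1,e_2)$ be a basis of $\Z^2$ such that $e_1$ acts as a Steinberg endomorphism $\tau$.
\begin{enumerate}
\item Every complement is $X$-conjugate to $\<e_1,xe_2\>$ for some $x\in X_\tau$.
\item If $\mathcal{S}$ is an $X$-invariant set of complements, then the proportion of $x\in X_\tau$ with $\<e_1,xe_2\>\in\mathcal{S}$ does not depend on the basis.
\end{enumerate}
\end{lemma}

\begin{proof}
A complement has a unique pair of generators of the form $x_1e_1$, $x_2e_2$, and these commute. By the Lang--Steinberg theorem we may conjugate so that $x_1=1$, and then $x_2\in X_\tau$. Two complements $\<e_1,xe_2\>$ and $\<e_1,x'e_2\>$ are $X$-conjugate exactly when $xe_2$ and $x'e_2$ are $X_\tau$-conjugate, and $C_X(\<e_1,xe_2\>)=C_{X_\tau}(xe_2)$. So the proportion in (ii) equals $\sum_\Lambda|C_X(\Lambda)|^{-1}$, where $\Lambda$ runs over representatives of the $X$-orbits on $\mathcal{S}$.
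\end{proof}

In the original basis, $x\in X_\sigma$ gives an element $y\in T\theta$ and a complement $\Lambda=\<\sigma,x\theta\>$. Each complement acts on the subspaces of $\overline V$. Let $\Lambda^0$ be the subgroup of $\Lambda$ that acts by collineations, which has index two if $\Lambda$ contains a duality and is $\Lambda$ otherwise. The subspaces of $V$ that are stabilised by $y$, or belong to a pair interchanged by $y$ when $y$ is a duality of a linear group, correspond under extension of scalars to the $\Lambda^0$-invariant subspaces of $\overline V$. Similarly, if $T$ is symplectic and $q$ is even, then the quadratic forms fixed by $y$ correspond to those fixed by $\Lambda$. Here and below, quadratic forms on a symplectic space are assumed to polarise to the given form.

We now choose a better basis. The exponent of $\varphi$ defines a nonzero homomorphism $\Z^2\to\Z$. Let $e_2$ generate its kernel, and extend to a basis in which $e_1$ has positive image. Then $e_1$ acts as a Steinberg endomorphism $\tau$, and $e_2$ acts as an element $\iota_0$ of $\overline X$ or $\overline X\gamma$. We call these the \emph{inner} and \emph{graph} cases. The graph case occurs exactly when $A$ meets $\Inndiag(T)\gamma$. In that case, replacing $e_1$ by $e_1e_2$ if necessary, we assume that $\tau$ is untwisted.

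Let $\widetilde L=\overline X_\tau$, a classical group over some field $\F_{q_0}$ with natural module $V_0$. Let $L$ be the image of $X_\tau$ in $\widetilde L$. The complements $\<e_1,xe_2\>$ act on subspaces as $\<\tau,\beta\>$ with $\beta\in L\iota_0$. Put $\beta^0=\beta^2$ in the graph case of type $A$, and $\beta^0=\beta$ otherwise. Then the $\Lambda^0$-invariant subspaces of $\overline V$ correspond to the $\beta^0$-invariant subspaces of $V_0$.

\subsection{Invariant subspaces}

The first result is due to Harper \cite[Proposition~2.11 and Theorem~5.8]{Harper}. We include the short proof, since we need it in this precise form.

\begin{lemma}\label{lem:special}
Let $A$ be special and let $y\in T\theta$. If $T$ is orthogonal or unitary, then $y$ stabilises a subspace of dimension $1$ or $2$. If $T$ is linear, then $y$ stabilises a pair consisting of a $1$-space and a hyperplane. If $T$ is symplectic, then $y$ fixes a quadratic form.
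\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shintani}(i), it suffices to consider $\beta$. In type $B$, it lies in $\SO_n(q_0)$ with $n$ odd, so it fixes a nonzero vector. In type $C$, it fixes a quadratic form by Dye's theorem \cite{Dye}. In type $A$, the element $\beta^2$ is represented by $gg^{-\mathsf T}$ for some $g\in\GL_n(q_0)$. This fixes a nonzero vector, because $g-g^{\mathsf T}$ is alternating of odd size.

In type $D$, the element $\beta$ is an improper similarity, with multiplier $\mu$ say. For $q$ even it is a scalar multiple of an isometry with an odd-dimensional fixed space. For $q$ odd its eigenvalues are permuted by $\lambda\mapsto\mu/\lambda$ and have product $-\mu^{n/2}$, so one of them is a square root of $\mu$. In both cases $\beta$ stabilises a subspace of $V_0$ of dimension $1$ or $2$.
\end{proof}

\begin{proposition}\label{prop:dense}
If $n$ is large, then there is a subset $Y\subseteq T\theta$ with $|Y|\geq|T|/(2n^2)$ such that, for each $y\in Y$, the subspace subgroups in $\M(A,y)$ are as follows.
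\begin{enumerate}
\item If $A$ is not special, then there is at most one, and it stabilises a balanced decomposition.
\item If $A$ is special and $T\neq\POm^\pm_n(q)$, then there is just one. It stabilises a nondegenerate $1$-space, a $1$-space together with a complementary hyperplane ($T$ linear), or a quadratic form ($T$ symplectic).
\item If $A$ is special and $T=\POm^\pm_n(q)$ with $n$ even, then they are among the stabilisers of a nondegenerate $2$-space $W$ and of at most $(2,q-1)$ nonsingular $1$-spaces in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $V_0$ as in Table~\ref{tab:tori}, where $n/2-2\leq j<n/2$, and $j$ is odd in the unitary case and even in the orthogonal case. The sum is orthogonal when there is a form, and the even-dimensional orthogonal summands are of minus type. Identify each summand with an extension of the ground field, compatibly with the form. The elements of $\widetilde L$ that act on every summand by a field multiplication form a maximal torus $S$. Let $N_0$ be the stabiliser in $\widetilde L$ of the summands and their field structures. Then $|N_0:S|\leq n^2$. As for any maximal torus, $\widetilde L=SL$.

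\begin{table}[ht]
\centering
\caption{The decompositions of $V_0$}\label{tab:tori}
\smallskip
\begin{tabular}{lll}
\hline
$\widetilde L$ & case & dimensions\\
\hline
$\PGL_n(q_0)$,\ $\PGU_n(q_0)$ ($n$ odd),\ $\PGSp_n(q_0)$,\ $\PDO_n^-(q_0)$ & inner & $n$\\
$\PGU_n(q_0)$ ($n$ even),\ $\PDO_n^+(q_0)$ & inner & $j,\ n-j$\\
$\SO_n(q_0)$ ($n$ odd) & inner & $1,\ n-1$\\
$\PGL_n(q_0)$ ($n$ even) & graph & $n$\\
$\PGL_n(q_0)$ ($n$ odd) & graph & $1,\ n-1$\\
$\PDO_n^+(q_0)$ & graph & $2,\ n-2$\\
\hline
\end{tabular}
\end{table}

We define an element $\iota\in\widetilde L\iota_0$ that normalises $S$. In the inner case, let $\iota=1$. In the last row, let $\iota$ be a reflection in a vector of the $2$-dimensional summand. In the linear graph case, the large summand is a field with an automorphism $v\mapsto\bar v$ of order two over $\F_{q_0}$. Let $\iota$ be the duality defined by the form $\Tr(u\bar v)$ on this summand, extended orthogonally to $V_0$. If $s\in S$ acts on the large summand as $\lambda$, then $(s\iota)^2$ acts there as $\lambda/\bar\lambda$.

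Call $\beta\in S\iota$ \emph{regular} if $\beta^0$ is irreducible on every summand of dimension $i>2$. On such a summand, $\beta^0$ acts as a field element. As $\beta$ varies, this element is uniformly distributed, up to scalars, in one of three groups: the multiplicative group of the field, the elements of norm $1$ over the subfield of index two, or the elements whose norm over that subfield lies in $\F_{q_0}$. In each group, the proportion of elements that fail to generate the field is $O(nq_0^{-i/3})$. Since $i\geq n/2-2$ and $|S:S\cap L|=|\widetilde L:L|\leq n$, at least half of each coset of $S\cap L$ in $S\iota$ is regular.

A regular element determines the summands and their field structures. Hence, as $g$ runs over a transversal of $N_0$ in $\widetilde L$, the sets of regular elements of $(S\iota)^g$ are disjoint. Each $(S\iota)^g$ meets $L\iota_0$ in a coset of $S^g\cap L$. So the number of elements of $L\iota_0$ that are $\widetilde L$-conjugate to a regular element is at least
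\[
\frac{|\widetilde L|}{|N_0|}\cdot\frac{|S\cap L|}{2}=\frac{|L|}{2|N_0:S|}\geq\frac{|L|}{2n^2}.
\]
Let $\mathcal{S}$ be the set of $X$-conjugates of the corresponding complements. By Lemma~\ref{lem:shintani}(ii), it defines a subset $Y$ of $T\theta$ of the required size.

It remains to read off the invariant subspaces of a regular element. Outside the last row, these are the sums of summands. In the second row, and in the fifth, any duality in $\Lambda$ interchanges the two proper nonzero ones. For unitary $T$ this means that they are orthogonal complements. In the last row, $\beta$ is nonscalar on the $2$-dimensional summand and its square is scalar there. So it stabilises at most $(2,q-1)$ lines in that summand, all of them nonsingular. Every invariant subspace is then contained in this summand or is the orthogonal complement of one that is. Finally, for symplectic groups in characteristic two, $\beta$ has no eigenvalue $1$. So it fixes exactly one quadratic form, and this form is fixed by $\Lambda$. These observations give (i)--(iii).
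\end{proof}

\section{Almost simple groups}\label{s:almost}

Let $A=\<T,\theta\>$ be almost simple and write $\delta=\delta(A)$. The main result of this section is the following.

\begin{proposition}\label{prop:almost}
There is an absolute constant $\e>0$ such that, for all but finitely many $T$, some $y\in T\theta$ has the following properties.
\begin{enumerate}
\item $P(a,y)\leq|a^T|^{-\e/\delta}$ for all $a\in A$ of prime order, except that if $A=S_n$ with $n$ even, then $y$ is an $n$-cycle and transpositions are excluded.
\item $\rho_r(y)\leq r^2m(T)^{1/10}$ for every prime $r$.
\item Some set of $O(\delta)$ conjugates of $y$ is dominating.
\item $\sum_{M\in\M(A,y)}|A:M|^{-1}\leq|T|^{-\e/\delta}$.
\end{enumerate}
\end{proposition}

We prove (i) and (ii) in Sections~\ref{ss:lie} and~\ref{ss:alt}, and deduce (iii) and (iv) in Section~\ref{ss:transpositions}.

\subsection{Groups of Lie type}\label{ss:lie}

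First let $T$ be classical of large dimension $n$, so that $m(T)\geq q^{n-2}$. By Lemma~\ref{lem:average} and Theorem~\ref{thm:cited}(ii), the set $Y$ of Proposition~\ref{prop:dense} contains an element $y$ with $w(y)\leq q^{o(n)}$. This gives (ii). Let $P_0(a)$ be the sum of $\fpr(a,A/H)$ over those $H\in\M(A,y)$ that are not subspace subgroups. By Theorem~\ref{thm:cited}(iv) and Lemma~\ref{lem:classes},
\begin{equation}\label{eq:P0}
P_0(a)\leq|a^T|^{-1/2+o(1)}\leq q^{-n/20}.
\end{equation}
If $A$ is not special, then Lemma~\ref{lem:balanced} gives $P(a,y)\leq|a^T|^{-1/7}$, which proves (i). It also gives
\begin{equation}\label{eq:sharp}
P(a,y)\leq|a^T|^{-1/2+o(1)}\quad\text{if $A$ is not special and $a$ is linear.}
\end{equation}

Now let $A$ be special and write $\nu=\nu(a)$. Let $\Omega$ be a $T$-orbit of nonsingular $1$-spaces, of pairs consisting of a $1$-space and a complementary hyperplane, or of quadratic forms. We claim that the proportion of $\Omega$ fixed by $a$ is at most
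\begin{equation}\label{eq:points}
\min\{4/(3q),\,O(q^{-\nu/3})\}.
\end{equation}
The first bound is Theorem~\ref{thm:cited}(iii). For the second, a linear $a$ has at most $\nu+1$ eigenspaces, each of codimension at least $\nu$. The fixed $1$-spaces of a nonlinear collineation lie in a subgeometry over a proper subfield. So a collineation fixes a proportion $O(q^{-\nu/3})$ of all $1$-spaces. This deals with nonsingular $1$-spaces, since $\Omega$ contains at least a quarter of all $1$-spaces, and with the action of collineations on pairs. A duality fixes a proportion at most $q^{1-n}$ of the pairs, because in a fixed pair the $1$-space determines the hyperplane. Finally, the quadratic forms make up an affine space over $V$, of which $\Omega$ is at least a quarter, and $a$ fixes at most $q^{n-\nu}$ of them if it is linear and at most $q^{n/2}$ otherwise. This proves the claim.

In case (iii) of Proposition~\ref{prop:dense} we must also consider $W$. Choose a nonsingular $v\in W$, spanning a $y$-invariant $1$-space if there is one. If $a$ stabilises $W^g$ but not $\<v\>^g$, then $W^g=\<v\>^g+\<v\>^{ga}$. For random $g\in T$, given $\<v\>^g$, the space $W^g$ is uniformly distributed over an orbit of size at least $q^{n/2}$. So this event has probability at most $q^{-n/2}$.

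In every case, therefore, $P(a,y)$ is at most $(2,q-1)$ times the quantity \eqref{eq:points}, plus $O(q^{-n/20})$. Since $(2,q-1)\cdot4/(3q)\leq8/9$, we obtain
\[
P(a,y)\leq\min\{9/10,\,O(q^{-\nu/20})\}\leq q^{-\e'\nu}
\]
for an absolute constant $\e'>0$. By Lemma~\ref{lem:classes}, this is at most $|a^T|^{-\e'/(3n)}$, which proves (i).

The remaining groups of Lie type have bounded rank, so we may assume that $q$ is large. Lemma~\ref{lem:average} and Theorem~\ref{thm:cited}(i) provide $y\in T\theta$ with $w(y)=O(\log q)$, which gives (ii). By Theorem~\ref{thm:cited}(iii) we have $P(a,y)\leq q^{-1/3}$, and (i) follows since $|T|\leq q^{O(1)}$.

\subsection{Alternating and symmetric groups}\label{ss:alt}

Let $T=A_n$ with $n$ large. Let $p$ be the least prime divisor of $n$ if $A=A_n$, and let $p=2$ if $A=S_n$, so that $\delta=\log_pn$. Let $a$ have prime order $r$ and move $t=rj$ points. By \eqref{eq:altclass}, part (i) will follow from
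\begin{equation}\label{eq:altgoal}
P(a,y)\leq p^{-\e t}.
\end{equation}
We will choose $y$ to generate its centraliser in $S_n$. Then $\rho_r(y)\leq1$ for all primes $r$, so (ii) holds. Fix $\lceil t/10\rceil$ disjoint pairs of points of the form $\{\omega,\omega^a\}$. We call these the \emph{test pairs}.

\medskip\noindent\textbf{Case 1.} \emph{$A=A_n$ with $n$ even, or $A=S_n$ with $n$ odd.}

Let $y$ have two cycles of coprime lengths $l$ and $n-l$, with $n/2-2\leq l<n/2$. As in \cite{BH19}, the only maximal overgroup of $y$ is intransitive. Indeed, coprimality rules out transitive imprimitive overgroups, and Marggraf's theorem \cite[Theorem~13.5]{Wielandt} rules out primitive ones. Reveal the test pairs one at a time. Each is split by a random $l$-set with conditional probability at least $1/6$. So $P(a,y)\leq(5/6)^{t/10}$, as required.

\medskip\noindent\textbf{Case 2.} \emph{$A=A_n$ with $n$ odd, or $A=S_n$ with $n$ even.}

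Let $y$ be an $n$-cycle. By \cite[Theorem~3]{Jones}, a primitive maximal overgroup of $y$ is the intersection of $A$ with $\mathrm{AGL}_1(n)$ or with some $\mathrm{P\Gamma L}_l(q)$. There are $O(\log n)$ classes of these, and at most $|C_A(y)|=n$ members of each class contain $y$. They have order $n^{O(\log n)}$, and their nontrivial elements move at least $n/2$ points. By \eqref{eq:altclass}, they contribute at most $n^{-t/4}$ to $P(a,y)$, and nothing if $t<n/2$. We may therefore assume that $n$ is composite, so $n\geq p^2$.

For each divisor $d$ of $n$ with $1<d<n$, the cycle $y$ preserves one partition into $d$ blocks of size $b=n/d$. Let $f_d$ be the fixed point ratio of $a$ on such partitions. We claim that
\begin{equation}\label{eq:partitions}
f_d\leq5^td^{-t/6}.
\end{equation}
Consider the elements of $S_b\wr S_d$ with the cycle type of $a$ that have $h$ nontrivial cycles on the blocks. Here $0\leq h\leq j/b$. With $j'=j-hb$, their number is at most
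\[
\frac{d^{rh}}{r^hh!}\cdot(b!)^{(r-1)h}\cdot\frac{(nb^{r-1}/r)^{j'}}{j'!}.
\]
Divide by $|a^{S_n}|\geq(n/\mathrm{e})^t/(r^jj!)$, and use $b!\leq b^b$ and $r^{j-j'}j!/j'!\leq t^{hb}$. This gives
\[
f_d\leq\mathrm{e}^td^{-(r-1)j}\sum_{h\leq j/b}\Big(\frac tn\Big)^{hb}\frac{d^{rh}}{r^hh!}.
\]
If $(r,b)\neq(2,2)$, then $(r-1)j-rh\geq t(1-1/r-1/b)\geq t/6$, so $f_d\leq\mathrm{e}^{t+1}d^{-t/6}$. If $r=b=2$, then the sum is $\sum_{h\leq t/4}(t^2/8)^h/h!\leq t^{t/4}\mathrm{e}^{t/8}$, with $t\leq2d$. In both cases \eqref{eq:partitions} follows.

Put $d_0=5^{24}$ and let $t_0$ be a large constant. Suppose first that $t\geq t_0$. By \eqref{eq:partitions}, the divisors $d\geq d_0$ contribute at most $\max\{d_0,p\}^{-t/16}$. Divisors $d<d_0$ occur only if $p<d_0$. For these, label the blocks and fix the permutation of the labels that $a$ is to induce. Each test pair is compatible with it with conditional probability at most $2/3$. So $f_d\leq d!\,(2/3)^{t/10}$. Summing over $d$ gives \eqref{eq:altgoal}, provided that $t_0$ is large enough.

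Now suppose that $t<t_0$. If $a$ moves a block, then $b<t_0$, and by \eqref{eq:partitions} these divisors contribute $O(n^{-1/3})$. If $a$ fixes every block of one of the partitions, then it fixes every block of the partition into $\ell$ blocks for some prime divisor $\ell$ of $n$. When $a$ is not a transposition, this forces two specified pairs of points each to lie within a block, which has probability at most $(1+o(1))\ell^{-2}$. The sum of $\ell^{-2}$ over primes $\ell\geq p$ is less than $\min\{0.46,1/(p-1)\}$. Hence $P(a,y)\leq p^{-1/2}$ for large $n$, and \eqref{eq:altgoal} holds.

\subsection{Transpositions}\label{ss:transpositions}

Let $n$ be even and identify the points with $\Z_n$, so that $y$ is $\omega\mapsto\omega+1$. A primitive group containing a transposition is symmetric. So $y$ and a set of transpositions $(\omega\ \omega')$ generate $S_n$ unless some prime divisor of $n$ divides all of the differences $\omega-\omega'$. In particular, two independent random transpositions $a_1$ and $a_2$ satisfy
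\begin{equation}\label{eq:two}
\Pr\big(\<y,a_1,a_2\>\neq S_n\big)\leq\sum_{\ell\text{ prime}}\ell^{-2}<\tfrac12.
\end{equation}
For one transposition, however, the probability of generating can be as small as $O(1/\log\log n)$. So we replace the random choice of $n$-cycles with the following construction.

\begin{lemma}\label{lem:sieve}
Let $n$ be even and let $\Omega$ be a set of size $n$. There are $O(\log n)$ bijections $f\colon\Omega\to\Z_n$ such that, for any distinct $\omega,\omega'\in\Omega$, the difference $f(\omega)-f(\omega')$ is a unit for some $f$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $R=\lceil3\log n/\log\log n\rceil$. Let $n_1$ be the product of the prime divisors of $n$ that are at most $R$, and let $n_2$ be the product of the others. Then $n_1$ is even and $n_1\leq4^R$. By Mertens' theorem, the proportion of units in $\Z_{n_1}$ is at least $c/\log R$ for some absolute $c>0$. The number of prime divisors of $n_2$ is at most $\log n/\log R\leq2R/5$, so at least $3/5$ of the elements of $\Z_{n_2}$ are units.

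Any map $\Omega\to\Z_{n_1}\times\Z_{n_2}$ with fibres of equal size lifts to a bijection $\Omega\to\Z_n$. A difference is a unit exactly when both of its coordinates are. Fix one such map, and write it as $\omega\mapsto(u,v)$.

\emph{Pairs with $u\neq u'$.} For each $i\in\{1,\dots,R\}$, choose $h=\lceil C\log R\rceil$ independent random permutations $\alpha$ of $\Z_{n_1}$, where $C$ is a large constant. For each of them, use the map
\[
\omega\mapsto\begin{cases}(\alpha(u),\,v+i)&\text{if $\alpha(u)$ is odd}\\(\alpha(u),\,v)&\text{if $\alpha(u)$ is even.}\end{cases}
\]
This gives $hR=O(\log n)$ maps with fibres of equal size. Say that $\alpha$ \emph{separates} $(u,u')$ if $\alpha(u)$ is odd and $\alpha(u)-\alpha(u')$ is a unit. This has probability at least $c/(2\log R)$. Given $(u,u')$ and a set $I\subseteq\{1,\dots,R\}$ with $|I|\geq R/2$, the probability that no permutation chosen for any $i\in I$ separates $(u,u')$ is at most $\mathrm{e}^{-cCR/4}$. There are at most $16^R\cdot2^R$ choices of $(u,u',I)$. So for large $C$ we may assume that this failure never occurs.

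Now take two points with coordinates $(u,v)$ and $(u',v')$, where $u\neq u'$. Each prime divisor of $n_2$ exceeds $R$, so it divides $v-v'+i$ for at most one $i$. Hence the set $I$ of those $i$ for which $v-v'+i$ is a unit has size at least $3R/5$. A separating permutation for some $i\in I$ gives a unit difference in both coordinates.

\emph{Pairs with $u=u'$.} For each $l$, map the points with $u\in\{2l,2l+1\}$ onto $\{2l,2l+1\}\times\Z_{n_2}$ uniformly at random, subject to having fibres of equal size. Two points with $u=u'$ receive different first coordinates with probability at least $1/2$. In that event the first coordinates differ by $1$, and the second coordinates are independent and uniform. So the difference is a unit with probability at least $3/10$. By a union bound, $O(\log n)$ independent maps of this kind deal with all such pairs.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:almost}]
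Part (iii) follows from (i) and Lemmas~\ref{lem:prob}(iii) and~\ref{lem:zeta}. If $A=S_n$ with $n$ even, we add the $n$-cycles defined by the bijections in Lemma~\ref{lem:sieve}, which contain a partner for every transposition.

Let $M\in\M(A,y)$. By (iii), some $O(\delta)$ conjugates of $M$ intersect trivially, so $|A:M|\geq|T|^{1/O(\delta)}$. Moreover, $|\M(A,y)|\leq|A:M|^{1/2}$. For groups of Lie type, this holds because $w(y)\leq m(T)^{1/10}$. For $T=A_n$, it holds because $|\M(A,y)|\leq n^2$, while $|A:M|$ is at least exponential in $n$. Taking $M$ of least index gives (iv).
\end{proof}

\subsection{Obstructions}

Say that $a\in T\setminus1$ \emph{obstructs} $y\in A$ if $\<a,y\>\neq A$. The next lemma is a uniform version of arguments in \cite{GS,BH19,BH20,Harper}.

\begin{lemma}\label{lem:obstruct}
Assume that $\delta>1$.
\begin{enumerate}
\item There is a subset of $T\setminus1$ of size at most $m(T)^{O(1/\delta)}$ that contains an obstruction to each element of $A$.
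\item For some absolute $c>0$, any set of at most $c\delta$ elements of $A$ has a common obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
We need only consider elements $y_1,\dots,y_t$ that each generate $A$ modulo $T$. In both cases below, (i) is obtained by taking $t=1$, and (ii) by taking $t$ as large as possible.

Let $T=A_n$, with $p$ as in Section~\ref{ss:alt}. Each $y_i$ preserves a nontrivial partition with at most $p$ parts: either an orbit and its complement, or the $p$ blocks of an $n$-cycle. Suppose that $2p^t<n$ and fix $2p^t+1$ points. Three of them lie in a common part of each partition, and a $3$-cycle on these three obstructs every $y_i$. Note that $m(T)^{1/\delta}=p$.

Let $A$ be special and suppose that $4t+4<n$. By Lemma~\ref{lem:special}, each $y_i$ stabilises a small subspace, a pair of subspaces or a quadratic form. If $T$ is not linear, then fix a totally singular $(2t+2)$-space $E$. Some $2$-space $\<v,v'\>\leq E$ is orthogonal to all of the small subspaces, or is singular for all of the quadratic forms. The element $u\mapsto u+(u,v)v'-(u,v')v$ of $T$ then fixes all of these objects, so it obstructs every $y_i$.

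If $T$ is linear, then fix $E\leq E'$, where $E$ has dimension $2t+2$ and $E'$ has codimension $2t+2$. Take a transvection whose centre lies in $E$ and in all of the hyperplanes, and whose axis contains $E'$ and all of the $1$-spaces. In both situations, the obstruction lies in a set of size at most $q^{2(2t+2)^2}$ that does not depend on the $y_i$. Note that $m(T)^{1/\delta}\geq q^{1/2}$.
\end{proof}

\section{Arbitrary finite groups}\label{s:general}

Let $G\in\mathcal{G}$, write $\delta=\delta(G)$, and index the factors of $N=T^k$ by $\Z_k$. Given $z\in G$ with $G=N\<z\>$, we can identify the factors so that $G\leq A\wr\<\pi\>$ and $z=(y,1,\dots,1)\pi$, where $\pi$ is the cyclic shift and $A=\<T,y\>$. Multiplying $z$ by an element of $N$, we can replace $y$ by any element of $Ty$.

Put $B=G\cap A^k=N\<z^k\>$. The \emph{support} of $x\in N$ is the set of its nontrivial coordinates, and the support of $x\in G\setminus N$ is defined to be $\Z_k$. Every coordinate of an element of $B\setminus N$ is nontrivial. Since $z^G=z^N$, the quantity $P(x,z)$ is the probability that $\<x^g,z\>\neq G$ for random $g\in N$. This event depends only on the coordinates of $g$ in the support of $x$.

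\subsection{Overgroups}

For a prime divisor $r$ of $k$, let $K_r$ be the subgroup of $\Z_k$ of order $r$. An \emph{$r$-diagonal} is a product of full diagonal subgroups of $N$, one over each coset of $K_r$. It is self-normalising in $N$. The following lemma is a version of the description of maximal overgroups in \cite[Section~2]{BGH}, which goes back to \cite{AS}.

\begin{lemma}\label{lem:overgroups}
A proper subgroup $H$ of $G$ that contains $z$ either lies in $M\wr\<\pi\>$ for some $M\in\M(A,y)$, or normalises an $r$-diagonal for some prime $r$. Moreover, $z$ normalises at most $\rho_r(y)$ distinct $r$-diagonals.
\end{lemma}

\begin{proof}
The group $H\cap B$ contains $z^k=(y,\dots,y)$ and is normalised by $z$. So its projections to the $k$ coordinates are equal and contain $y$. If they are proper, then $H=(H\cap B)\<z\>$ lies in some $M\wr\<\pi\>$. Otherwise $H\cap N$, which contains $(H\cap B)'$, is a proper subdirect product of $T^k$. It is therefore a product of full diagonal subgroups, taken over the cosets of a nontrivial subgroup $K\leq\Z_k$. For any $K_r\leq K$, the product of the projections of $H\cap N$ to the cosets of $K_r$ is an $r$-diagonal normalised by $H$.

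An $r$-diagonal normalised by $z$ is determined by one of its factors $\Delta$. Identify $\Delta$ with $T$ by a coordinate projection. Then $z^{k/r}$ induces an automorphism $\psi$ of $T$ with $\psi^r=y$. As $z^{k/r}$ cycles the $r$ coordinates of $\Delta$, the automorphism $\psi$ determines $\Delta$.
\end{proof}

Let $\eta$ be the greatest proportion of elements of square $1$ in a coset of $T$ in $\Aut(T)$, and put $\lambda=\max\{|T|^{-1/6},\eta^{1/2}\}$. No automorphism inverts every element of $T$, so $\lambda<1$. For large $T$, we have $k(\Aut(T))\leq|T|^{2/5}$ by \cite{FG} (and the partition bound for alternating groups), so $\lambda\leq|T|^{-1/8}$.

\begin{lemma}\label{lem:wreath}
Let $x\in G$ have prime order and support of size $l$, and put $\rho=\sum_{r\leq l}\rho_r(y)$.
\begin{enumerate}
\item If $x=(a_1,\dots,a_k)\in B$, then
\[
P(x,z)\leq\Pr\big(\<y,a_1^{g_1},\dots,a_k^{g_k}\>\neq A\big)+\rho\,|x^N|^{-1/2},
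\]
where the $g_i$ are independent random elements of $T$.
\item If $x\notin B$, then $|x^N|\geq|T|^{k/2}$ and $P(x,z)\leq\sum_{M\in\M(A,y)}|A:M|^{-k/2}+\rho\lambda^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:overgroups} to $\<x^g,z\>$. In (i), the first term accounts for the subgroups $M\wr\<\pi\>$. If $x^g$ normalises a given $r$-diagonal, then over each coset of $K_r$ any one coordinate of $x^g$ determines the others, and these coordinates are conjugate in $\Aut(T)$. So $r$ divides $l$, and the event has probability at most $|x^N|^{-(1-1/r)}$.

In (ii), let $x$ have order $r'$. It permutes the factors in cycles of length $r'$, so $|x^N|=|T|^{k(1-1/r')}$. Along each cycle, $r'-1$ coordinates of $x^g$ are independent and uniform in their cosets of $T$. Hence $x^g\in M\wr\<\pi\>$ with probability at most $|A:M|^{-k/2}$.

The elements of $x^N$ that normalise a given $r$-diagonal $D$ lie in one coset of $D$, and $|D|=|T|^{k/r}$. Unless $r=r'=2$, they form a proportion at most $|T|^{-k/6}$ of $x^N$. If $r=r'=2$, then they normalise each of the $k/2$ factors of $D$ and induce on it an automorphism of square $1$. So there are at most $(\eta|T|)^{k/2}$ of them, which is a proportion $\eta^{k/2}$ of $x^N$.
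\end{proof}

\begin{proposition}\label{prop:general}
There is an absolute constant $\e>0$ such that if $G\in\mathcal{G}$ is not a symmetric group of even degree, then some $z$ with $G=N\<z\>$ satisfies
\[
P(x,z)\leq|x^N|^{-\e/\delta}\quad\text{for all $x\in G$ of prime order.}
\]
\end{proposition}

\begin{proof}
First let $T$ be large and choose $y$ as in Proposition~\ref{prop:almost}. We may assume that $k\geq2$. Put $\xi=|x^N|$, and let $l$ and $\rho$ be as in Lemma~\ref{lem:wreath}. Then $\rho\leq l^3m(T)^{1/10}$. We claim that
\begin{equation}\label{eq:twoterms}
P(x,z)\leq\xi^{-\e_1/\delta}+\xi^{-1/20}
\end{equation}
for an absolute constant $\e_1$ with $0<\e_1\leq1/20$.

If $x\notin B$, then this follows from Lemma~\ref{lem:wreath}(ii) and Proposition~\ref{prop:almost}(iv), since $k/2\geq1$ and $\xi\leq|T|^k$. Now let $x\in B$, so $\xi=\prod_i|a_i^T|\geq m(T)^l$. The second term in Lemma~\ref{lem:wreath}(i) is at most $\xi^{-1/20}$. By independence, the first is at most $\prod_{a_i\neq1}P(a_i,y)$. Proposition~\ref{prop:almost}(i) then gives \eqref{eq:twoterms}, unless $A=S_n$ with $n$ even and some $a_i$ is a transposition.

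In that case all $k\geq2$ coordinates are nontrivial. If $j\geq2$ of them are transpositions, then we group these in pairs, and by \eqref{eq:two} they contribute a factor at most $2^{-j/3}$. This suffices, because the class of a transposition has size at most $2^{2\delta}$. If exactly one coordinate is a transposition, then we ignore it. Its class is smaller than that of any other coordinate, so this at most halves the exponent. This proves \eqref{eq:twoterms}.

Put $v=\xi^{-\e_1/(2\delta)}$, so $v\geq\xi^{-1/40}$. Since $\delta=O(\log m(T))$ and $\xi\geq m(T)$ is large, we also have $1-v\geq\e_1/(4\delta)\geq\xi^{-1/40}$. Therefore $P(x,z)\leq v^2+v(1-v)=v$, as required.

It remains to treat finitely many groups $T$, with $k$ arbitrary, so our constants may now depend on $T$. As $G\neq S_6$, we have $u(G)\geq1$ by \cite[Theorem~2]{BGH}. Let $z$ lie in a class that witnesses this, so that $G=N\<z\>$ and $P(x,z)<1$. The event in question depends on only $l$ coordinates, so $P(x,z)\leq1-|T|^{-l}$.

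Each $M\in\M(A,y)$ is core-free. So the first term in Lemma~\ref{lem:wreath}(i) is at most $|\M(A,y)|(1-1/|T|)^l$. Also $\rho\leq l\,|{\Aut(T)}|$. Hence, in both parts of that lemma, $P(x,z)$ tends to zero exponentially as $l\to\infty$. Combining the two bounds, $P(x,z)\leq2^{-\e_Tl}$ for some $\e_T>0$ and all $l$. This suffices, since $|x^N|\leq|T|^l$.
\end{proof}

\subsection{Proofs of the main results}

We first transfer obstructions from $A$ to $G$. Let $1\neq a\in T$ and $x=(a,1,\dots,1)$, and suppose that $\<x,z\>=G$ for some $z\in G$. Then $G=N\<z\>$, and $B$ is generated by $z^k$ and the conjugates of $x$ under $\<z\>$. Let $y_z\in A$ be induced by $z^k$ on the first factor. Projecting to the first coordinate, we see that
\begin{equation}\label{eq:transfer}
\<x,z\>=G\quad\text{implies}\quad\<a,y_z\>=A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
The lower bound is trivial if $\delta=1$, and otherwise follows from \eqref{eq:transfer} and Lemma~\ref{lem:obstruct}(ii). For symmetric groups of large even degree, the upper bound is Proposition~\ref{prop:almost}(iii). For those of bounded degree other than $6$, it holds because $u(G)\geq1$.

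In all other cases, take $z$ from Proposition~\ref{prop:general}. Put $c=\lceil C_1\delta/\e\rceil$, where $C_1=\max\{C_0,8\}$. Let $z_j=z^{g_j}$ for independent random $g_1,\dots,g_c\in N$. Call an element \emph{local} if it has prime order and its support is a coset of a subgroup of $\Z_k$.

We claim that if every local element has a partner among the $z_j$, then the $z_j$ form a dominating set. Suppose that $x$ has prime order and has no such partner. Then $x$ is not local, so $x\in N$. By Lemma~\ref{lem:overgroups}, each $\<x,z_j\>$ lies in a proper subgroup $H_j$ such that $H_j\cap N$ is either a direct product of subgroups of the factors or an $r_j$-diagonal. Let $K\leq\Z_k$ be generated by the subgroups $K_{r_j}$ that occur. The support of $x$ is a union of cosets of $K$. Choose one of them, and let $x'$ agree with $x$ on this coset and be trivial elsewhere. Then $x'$ is local and lies in every $H_j$. This contradiction proves the claim.

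For local $x$ with support of size $l(x)$, let $E_x$ be the event that no $z_j$ is a partner for $x$. Then $\Pr(E_x)=P(x,z)^c\leq|x^N|^{-C_1}$. The event $E_x$ depends only on the coordinates of the $g_j$ in the support of $x$. Put $w_x=2^{l(x)}\Pr(E_x)$, and fix $i\in\Z_k$. For each $l$, at most one coset of size $l$ contains $i$. By Lemma~\ref{lem:zeta}, the local elements of $B$ whose support contains $i$ have total weight at most $\sum_{l\geq1}(2/16)^l=1/7$. Since $|G|\leq|T|^{3k}$, the local elements outside $B$ have total weight at most $2^k|T|^{3k-C_1k/2}\leq1/8$.

So the local elements whose support contains $i$ have total weight less than $1/2$. For $0\leq w\leq1/2$ we have $1-w\geq4^{-w}$. Hence, with the product over the local $x'$ whose support meets that of $x$,
\[
w_x\prod_{x'}(1-w_{x'})\geq w_x\,4^{-l(x)/2}=\Pr(E_x).
\]
By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AlSp}, with positive probability no $E_x$ occurs. Therefore $\gamma_u(G)\leq c$.
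\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Every nontrivial $x$ satisfies $|x^N|\geq m(T)$. So Proposition~\ref{prop:general} and Lemma~\ref{lem:prob}(ii) give $u(G)\geq m(T)^{\e/\delta}-1$, unless $G$ is symmetric of even degree. In that case $m(T)^{1/\delta}=2$ and the lower bound is trivial. The upper bound follows from \eqref{eq:transfer} and Lemma~\ref{lem:obstruct}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
By \cite[Theorem~1]{BGH}, $s(G)\geq2$, so $s(G)^2\geq s(G)+2$. Theorem~\ref{thm:spread} now gives $\log m(T)/\log s(G)\leq2C\delta$. If $\delta>1$, it also gives $\delta\leq C\log m(T)/\log s(G)$. The result follows from Theorem~\ref{thm:domination}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
The quantity $m(T)^{1/\delta}$ is the least prime divisor of $n$ if $A=A_n$, and it is $2$ if $A=S_n$. It lies between $q^{1/2}$ and $q^2$ if $A$ is special, and it is $m(T)$ otherwise. So if there is no subsequence of the stated kinds, then it tends to infinity, and so does $u(G_i)$ by Theorem~\ref{thm:spread}.

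Conversely, every automorphism of $T$ centralises a nontrivial element \cite{Rowley}. So every $y\in A$ has an obstruction, and $s(G)<|T|$ by \eqref{eq:transfer}. This deals with (i), and the upper bound in Theorem~\ref{thm:spread} deals with (ii) and (iii).
\end{proof}

\section{Simple classical groups of large dimension}\label{s:exact}

In this section we prove Theorem~\ref{thm:exact}. In part (ii), the group $T$ is not special and all of its elements are linear. By \eqref{eq:sharp}, we have $P(a,y)\leq|a^T|^{-2/5}$ for large $n$. The result follows from Lemmas~\ref{lem:prob}(iii) and~\ref{lem:classes} with $c=3$.

We turn to part (i). The configurations used below are of a kind familiar from the study of base sizes (compare \cite{BGS}).

\subsection{Odd characteristic}

Let $T=\Omega_{2r+1}(q)$ with $q$ odd, preserving the quadratic form $Q$. Every element of $T$ fixes a nonzero vector. Given $2r-1$ elements, choose a fixed vector for each, and let $W$ be a $2$-space orthogonal to all of these vectors. It suffices to find a nontrivial element of $T$ that acts as a scalar on $W^\perp$, since this is then a common obstruction.

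If $W$ is degenerate, then the Eichler transformation defined by $W$ fixes $W^\perp$ pointwise. If $W$ is nondegenerate, then it contains vectors $v$ with $Q(v)$ in either square class. For a suitable such $v$, the negative of the reflection in $v$ has determinant $1$ and trivial spinor norm, and it acts as $-1$ on $W^\perp$. Hence $\gamma_t(T)\geq2r$.

For the upper bound, let $y$ have order $(q^r+1)/2$ and act irreducibly on a hyperplane of minus type. For large $r$, the only maximal overgroup of $y$ is the stabiliser of this hyperplane \cite[Theorem~1.1]{MSW}. Let $\<w\>$ be its orthogonal complement. It suffices to find $2r$ members of the orbit of $\<w\>$ whose stabilisers intersect trivially.

Choose a nonzero singular vector $v\in w^\perp$. The space $v^\perp\cap w^\perp$ has a basis of singular vectors $u_1,\dots,u_{2r-1}$. The vectors $w,w+u_1,\dots,w+u_{2r-1}$ have the same norm, form a basis of $v^\perp$, and are not orthogonal to $w$. So an isometry that stabilises the corresponding $1$-spaces acts as $\pm1$ on $v^\perp$. An isometry that is trivial on $v^\perp$ has the form $u\mapsto u+\mu(u,v)v$, and $\mu=0$ because $v$ is singular. As $-1\notin T$, we conclude that $\gamma_u(T)\leq2r$.

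\subsection{Even characteristic}

Let $T=\Sp_{2r}(q)$ with $q$ even. The quadratic forms make up an affine space over $V$, in which $Q+w$ denotes $u\mapsto Q(u)+(u,w)^2$. The group $T$ acts affinely, and its two orbits are the forms of plus and minus type.

By Lemma~\ref{lem:special}, any $2r-1$ elements of $T$ fix forms $Q,Q+w_2,\dots,Q+w_{2r-1}$, respectively. Let $W$ be a $2$-space orthogonal to every $w_j$. Some nontrivial isometry of $Q$ fixes $W^\perp$ pointwise. Indeed, we can take the transvection in a nonsingular vector of $W$ or, if $W$ is totally singular, the element used in Lemma~\ref{lem:obstruct}. This isometry fixes all of the forms, so $\gamma_t(T)\geq2r$.

For the upper bound, take $y$ as in Section~\ref{ss:lie}. Its only overgroup of subspace type is the stabiliser of a form, which lies in a $T$-orbit $\Omega$. Take independent random conjugates $y_1,\dots,y_{2r}$, and let $Q_1,\dots,Q_{2r}\in\Omega$ be the forms that they fix. Let $\mathcal{B}$ be the event that the $Q_j$ are affinely independent and have a common zero $v\neq0$. In this event their differences span $v^\perp$, so $\<v\>$ is unique.

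\begin{lemma}\label{lem:base}
For large $r$, we have $\Pr(\mathcal{B})\geq c/q$ for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
The forms $Q$ and $Q+w$ have the same type exactly when $\Tr_{\F_q/\F_2}Q(w)=0$. The function $\Tr_{\F_q/\F_2}\circ\,Q$ is a nondegenerate quadratic form over $\F_2$. So, by the usual estimate for quadratic Gauss sums, an affine subspace $Z$ of codimension $j$ contains $(1+O(q^{j-r}))|Z|/2$ members of $\Omega$.

The forms that vanish at a given $v\neq0$ make up an affine hyperplane. Hence all of the $Q_j$ vanish at $v$ with probability at least $q^{-2r}/2$. Condition on this event, and suppose that $Q_1,\dots,Q_d$ are independent. The probability that $Q_{d+1}$ lies in their span is at most $3q^{d-2r}$ if $d\leq2r-2$, and it is $(1+o(1))/q\leq2/3$ if $d=2r-1$. So the conditional probability of independence is bounded away from zero. Now sum over the $1$-spaces $\<v\>$, of which there are at least $q^{2r-1}$.
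\end{proof}

Suppose that $\mathcal{B}$ occurs and that $x$ has prime order and no partner among the $y_j$. Let $J$ be the set of $j$ such that $x$ does not fix $Q_j$. For each $j\in J$, the element $x$ lies in a maximal overgroup of $y_j$ that is not a subspace subgroup.

If $J$ is empty, then $x$ fixes $v^\perp$ pointwise, so it is a transvection with centre $\<v\>$. Such a transvection preserves no form that vanishes at $v$, a contradiction.

By \eqref{eq:P0} and Lemma~\ref{lem:classes}, the probability that there is an $x$ with $|J|\geq3$ is at most
\[
n^3\sum_xP_0(x)^3\leq n^3q^{-n/30}.
\]

Finally, fix $J$ of size $1$ or $2$. The forms $Q_j$ with $j\notin J$ are independent and fixed by $x$. So $x$ acts trivially on the span $U$ of their differences, which has codimension at most $3$. Then $x-1$ induces a linear map $V/U\to U^\perp$, so there are at most $q^9$ possibilities for $x$. These possibilities are determined by the $y_j$ with $j\notin J$, and so are independent of the $y_j$ with $j\in J$. By \eqref{eq:P0}, the probability that such an $x$ exists for some $J$ is at most $n^2q^{9-n/20}$.

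For large $n$, the sum of the last two probabilities is less than $c/q$, uniformly in $q$. By Lemma~\ref{lem:base}, the set $\{y_1,\dots,y_{2r}\}$ is dominating with positive probability. Hence $\gamma_u(T)\leq2r$, and Theorem~\ref{thm:exact} is proved.\qed

\end{document}
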